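\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\tW}{\widetilde W}
\newcommand{\tR}{\widetilde R}
\newcommand{\tB}{\widetilde B}
\newcommand{\tC}{\widetilde C}
\newcommand{\tD}{\widetilde D}
\newcommand{\rmk}{{\bf Comment.\ }}

\title[Non-gatherable triples via descents]
{Classical affine non-gatherable triples via descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

This paper gives a short proof of the main result of Cherednik and
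Schneider \cite{CS2}, the classification of the minimal
\emph{non-gatherable triples}, NGT, for the affine root systems
$\tB_n,\tC_n$ $(n\ge3)$ and $\tD_n$ $(n\ge4)$. The classification
consists of Theorems \ref{TYPEB}, \ref{TYPECD} and \ref{LIST} below,
numbered as in \cite{CS2}. Besides the standard realization of the
classical Weyl groups, the proof uses two textbook facts about reduced
decompositions, stated in Section \ref{sec:length}.

In type $B$ the answer is a family of involutions that reverse
consecutive blocks of coordinates. Types $C$ and $D$ are obtained from
it by \emph{parity corrections}. The answer, and the plan of treating
$B$ first, are due to \cite{CS2}. Three small amendments to the printed
statements are recorded in the comments after the theorems.
\medskip

{\bf Basic definitions.}
A reduced decomposition $w=s_{i_N}\cdots s_{i_1}$ in an affine Weyl
group determines the \emph{$\lambda$-sequence}
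\[
\al_{i_1},\quad s_{i_1}(\al_{i_2}),\quad\ldots,\quad
s_{i_1}\cdots s_{i_{N-1}}(\al_{i_N}),
\]
which lists the positive roots made negative by $w$. Let $\al$ be its
first term and $\be$ its last. One calls $w$ a \emph{minimal NGT} if
no succession of Coxeter transformations (braid moves) changes $\al$ or
$\be$, and $\al,\al+\be,\be$ are roots of the same length. The last
requirement is the length condition of \cite[Section 2.1]{CS2}.
\medskip

{\bf The planar approach.}
NGT appeared in \cite{C} in connection with the intertwiners of double
affine Hecke algebras. In the simply laced case, the closely related
non-contractible inversion triples were considered earlier by Green and
Losonczy \cite{GL}, who gave the basic example in $D_4$. The classical
nonaffine minimal NGT were found in \cite{CS1}. The affine ones are the
subject of \cite{CS2} and of the dissertation \cite{Sch}.

The proof in \cite{CS2} represents reduced decompositions by lines
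reflecting in two mirrors. It analyzes the configurations of three
lines, adds the remaining lines one at a time, and modifies the
pictures for $C$ and $D$. That paper also has a construction for
arbitrary root systems in terms of almost dominant weights. This is a
separate result, which is neither used nor reproved here.
\medskip

{\bf The approach via descents.}
The endpoints cannot be moved exactly when $w$ and $w^{-1}$ have one
descent each. In type $B$ this amounts to two chains of inequalities
for $w$ and two for $w^{-1}$. Our main observation, Lemma \ref{FIXED},
is that the triple condition forces $w$ to fix all the coordinates in
one of the chains. The other chain is then determined by sorting. For
$C$ and $D$ it suffices to take the shortest element in a double coset
of a group of order $2$ or $4$. No configurations, induction on the
rank or low-rank verifications are needed.

Reading descents as inequalities is standard in the permutation models
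of affine Weyl groups; see \cite{EE} and \cite[Ch.~8]{BB}. Elements
with one descent on each side are called \emph{bigrassmannian}. For the
finite classical groups they are described by signed permutations in
\cite{JM}. The sorting step is a version of the familiar description of
shortest double coset representatives; see \cite[Section 2.3]{MW} for
affine type $A$.

\section{Affine Weyl groups}

Let $V$ be the real vector space with basis $\de,\ep_1,\ldots,\ep_n$.
We equip it with the symmetric form for which the $\ep_i$ are
orthonormal and $(\de,V)=0$. A vector is \emph{positive} if its first
nonzero coordinate in this basis is positive. This orders $V$ totally,
and
\[
\de/2>\ep_1>\cdots>\ep_n>0.
\]

\subsection{Affine roots}
As in \cite{CS2}, the affine systems are the twisted ones. Each of
$\tB_n,\tC_n,\tD_n$ contains the roots
\[
\pm\ep_i\pm\ep_j+m\de\qquad(i\ne j,\ m\in\Z),
\]
which will be called \emph{ordinary}. The other roots are
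$\pm\ep_i+m\de/2$ for $\tB_n$ and $\pm2\ep_i+2m\de$ for $\tC_n$; there
are no others for $\tD_n$. The positive roots are those that are
positive in $V$. The simple roots of $\tB_n$ are
\[
\al_0=\de/2-\ep_1,\qquad \al_i=\ep_i-\ep_{i+1}\ \ (0<i<n),\qquad
\al_n=\ep_n.
\]
From now on $s_0,\ldots,s_n$ denote the corresponding reflections and
$\tW$ the group they generate. It is the semidirect product of the
group of signed permutations and the lattice $\bigoplus\Z\ep_i$, whose
elements $b$ act by $z\mapsto z-(z,b)\de$. Thus $\tW$ consists of all
linear maps of the form
\begin{equation}\label{group}
w(\de)=\de,\qquad w(\ep_i)=\pm\ep_{\pi(i)}-m_i\de,
\end{equation}
where $\pi$ is a permutation and $m_i\in\Z$.

The involutive isometry $\imath$ given by $\de\mapsto\de$,
$\ep_i\mapsto\de/2-\ep_{n+1-i}$ sends $\al_i$ to $\al_{n-i}$. Hence it
permutes the positive roots of $\tB_n$, and the automorphism
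$\imath_B(w)=\imath w\imath$ of $\tW$ permutes the minimal NGT.

\subsection{The length}\label{sec:length}
In any of the three systems, a \emph{descent} of $w$ is a simple root
$\al$ such that $w(\al)<0$. Let $\ell$ be the length function. We use
the following facts \cite[Proposition 4.2.5, Theorem 3.3.1]{BB}.
\smallskip

(a) A simple root $\al$ is a descent of $w$ if and only if
$\ell(ws_\al)<\ell(w)$.

(b) Any two reduced decompositions of $w$ are connected by Coxeter
transformations.
\smallskip

An element of an \emph{extended} affine Weyl group is a product
$\omega w$, where $\omega$ has length zero and $w$ is in the affine
Weyl group. It has the same $\lambda$-sequences as $w$, so our results
also give all minimal NGT in the extended groups.

\section{The endpoints of NGT}

The following reformulation of the definition applies to each of
$\tB_n,\tC_n,\tD_n$.

\begin{lemma}\label{CRIT}
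An element $w$ of the affine Weyl group is a minimal NGT if and only if
\begin{equation}\label{star}\tag{$*$}
\begin{gathered}
\text{$w$ has a unique descent $\al$,\ \ $w^{-1}$ has a unique descent
$\bar\al$,}\\
\text{both are ordinary, and }\ (w(\al),\bar\al)=1.
\end{gathered}
\end{equation}
The endpoints are then $\al$ and $\be=-w^{-1}(\bar\al)$.
\end{lemma}

\begin{proof}
By (a), the first terms of the $\lambda$-sequences of $w$ are the
descents of $w$, and the last terms are the roots $-w^{-1}(\bar\al)$
for the descents $\bar\al$ of $w^{-1}$. By (b), the endpoints cannot be
moved if and only if both descents are unique.

For roots $\al,\be$ of equal length, $\al+\be$ is a root of that length
if and only if $2(\al,\be)=-(\al,\al)$; in this case it equals
$s_\al(\be)$. If the roots are not ordinary, this is impossible, since
$(\al,\be)$ is $0$ or $\pm(\al,\al)$. If they are ordinary, it means
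that $(\al,\be)=-1$, that is, $(w(\al),\bar\al)=1$.
\end{proof}

\section{NGT of type \texorpdfstring{$B$}{B}}

\subsection{\texorpdfstring{$B$}{B}-positive elements}
Take integers $u\ge0$, $v\ge1$, $r\ge1$ and
\[
p_1,\ldots,p_r\ge1,\qquad 0\le t_1<\cdots<t_r,\qquad
u+p_1+\cdots+p_r+v=n.
\]
Set $k=n-v$ and cut $\{u+1,\ldots,k\}$ into consecutive intervals
$I_1,\ldots,I_r$ of sizes $p_1,\ldots,p_r$. Let $\rho$ be the
permutation that reverses each of them. Define $w\in\tW$ by
\begin{equation}\label{block}
w(\ep_i)=
\begin{cases}
-\ep_{\rho(i)}-t_j\de&\text{if } i\in I_j,\\
\ \ \ep_i&\text{if } i\le u\text{ or } i>k.
\end{cases}
\end{equation}
This element is called \emph{$B$-positive} if $p_r\ge2$.

These are the elements of \cite[Section 3.2]{CS2}, with the same
parameters. In the planar language, the first $u$ and the last $v$
lines are horizontal. The interval $I_j$ is a bunch of lines with
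$t_j+1$ bottom and $t_j$ top reflections. These act on the angles by
$x\mapsto-x$ and $x\mapsto\de-x$, and the bunch returns to its place in
reversed order. For instance, Figure~1 of \cite{CS2} is the case $u=1$,
$p_1=3$, $t_1=1$, $v=2$.

\begin{theorem}\label{TYPEB}
(i) The minimal NGT for $\tB_n$ $(n\ge3)$ are exactly the $B$-positive
elements and their images under $\imath_B$. All of them are
involutions. The endpoints for a $B$-positive element are
\[
\al=\ep_k-\ep_{k+1},\qquad \be=\ep_{\rho(k)}+\ep_{k+1}+t_r\de.
\]

(ii) For a $B$-positive $w$, let $b=-\sum_jt_j\sum_{i\in I_j}\ep_i$ and
$\Gamma'=\{\al_{u+1},\ldots,\al_n\}$. Let $w_0'$ and $\dot w_0^b$ be
the longest elements for $\Gamma'$ and for its subdiagram
$\{\al_i\in\Gamma'\mid i\ne k,\ (b,\al_i)=0\}$. Then
\[
w=b\,(w_0'\dot w_0^b)^{-1}.
\]
The weight $b$ belongs to the root lattice of $\Gamma'$ and is almost
dominant: $(b,\al_k)\le0\le(b,\al_i)$ for $i\ne0,k$. Moreover,
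$(b,\vartheta)\le0$ for the maximal short roots
$\vartheta=\ep_1,\ep_{u+1}$ of $B_n$ and $\Gamma'$.
\end{theorem}

\rmk Part (ii) says that $w$ is given by the construction of
\cite[Corollary 2.7(ii)]{CS2}. The index $k$ is printed as $v+1$ in
\cite[Theorem 3.1]{CS2}, which is its position counted from the bottom.

\subsection{Proof}
Let $0<k<n$. Applying $w\in\tW$ to the simple roots, we see that it has
no descents other than $\al_k$ if and only if
\begin{equation}\label{chains}
\de/2>w(\ep_1)>\cdots>w(\ep_k),\qquad
w(\ep_{k+1})>\cdots>w(\ep_n)>0.
\end{equation}

Any element \eqref{block} is an involution and satisfies
\eqref{chains}. It sends $\al_k$ to the negative root
$-\ep_{\rho(k)}-\ep_{k+1}-t_r\de$. Hence $(w(\al_k),\al_k)$ equals $1$
if $\rho(k)\ne k$, and $0$ otherwise. By Lemma \ref{CRIT},
\emph{an element \eqref{block} is a minimal NGT if and only if
$p_r\ge2$}, and its endpoints are then as stated. To prove (i), it
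remains to bring an arbitrary minimal NGT to the form \eqref{block}.

\begin{lemma}\label{FIXED}
Let $w\in\tW$ be a minimal NGT. After replacing $w$ by $\imath_B(w)$ if
necessary, $w$ and $w^{-1}$ have the same descent $\al_k$, where
$0<k<n$, and $w(\ep_i)=\ep_i$ for all $i>k$.
\end{lemma}

\begin{proof}
Let $\al_k$ and $\al_l$ be the descents of $w$ and $w^{-1}$. They are
ordinary, so $0<k,l<n$. Consider the pair of short roots
\[
S_k=\{\ep_{k+1},\ \de/2-\ep_k\}.
\]
Both are smaller than $\de/2$, and their sum is $\de/2-\al_k$. By
\eqref{star},
\[
\sum_{x\in S_k,\ y\in S_l}(w(x),y)=(w(\al_k),\al_l)=1.
\]
Choose $x\in S_k$ and $y\in S_l$ with $(w(x),y)>0$. Two short roots
with positive inner product differ by an integral multiple of $\de/2$.
So for some $m\in\Z$,
\[
w(x)=y+m\de/2,\qquad w^{-1}(y)=x-m\de/2.
\]
Both vectors are positive, by \eqref{chains} for $w,k$ and for
$w^{-1},l$. Since $x,y<\de/2$, the first gives $m\ge0$ and the second
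gives $m\le0$. Thus $w(x)=y$.

The map $\imath$ sends $S_k$ to $S_{n-k}$, and $\de/2-\ep_k$ to
$\ep_{n-k+1}$. Passing to $\imath_B(w)$ if necessary, we may therefore
assume that $x=\ep_{k+1}$. Then $y=\ep_{l+1}$, because the coefficient
of $\de$ in $w(\ep_{k+1})$ is an integer. Now \eqref{chains} gives
\[
\ep_{l+1}=w(\ep_{k+1})>\cdots>w(\ep_n)>0.
\]
By \eqref{group}, $w$ maps $\{\ep_{k+1},\ldots,\ep_n\}$ into
$\{\ep_{l+1},\ldots,\ep_n\}$, preserving the order. In the same way,
$w^{-1}$ maps the second set into the first. Hence $k=l$ and $w$ is the
identity on this set.
\end{proof}

Let $w$ be as in the conclusion of the lemma, and write it in the form
\eqref{group}. Then $\pi$ permutes $\{1,\ldots,k\}$. For $i\le k$, the
inequality $w(\ep_i)<\de/2$ gives $m_i\ge0$. If the sign in $w(\ep_i)$
is plus, then $w^{-1}(\ep_{\pi(i)})=\ep_i+m_i\de<\de/2$ gives $m_i=0$.
So we can define the \emph{level} of each $i\le k$ by
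\[
\tau(i)=
\begin{cases}
-1&\text{if } w(\ep_i)=\ep_{\pi(i)},\\
\ \ t&\text{if } w(\ep_i)=-\ep_{\pi(i)}-t\de,\ \ t\ge0.
\end{cases}
\]
A greater level means a smaller $w(\ep_i)$, so $\tau$ is nondecreasing
by \eqref{chains}. The same holds for the level function $\bar\tau$ of
$w^{-1}$. The equality $w(\ep_i)=-\ep_j-t\de$ is equivalent to
$w^{-1}(\ep_j)=-\ep_i-t\de$, so $\bar\tau(\pi(i))=\tau(i)$.

Two nondecreasing sequences that are rearrangements of each other
coincide. Hence $\bar\tau=\tau$, and $\pi$ preserves each of the
intervals on which $\tau$ takes a given value. By \eqref{chains}, $\pi$
is increasing on the interval of level $-1$ (possibly empty) and
decreasing on each of the others. This is formula \eqref{block}, with
$r\ge1$ because $w\ne\mathrm{id}$. Part (i) is proved.
\smallskip

In (ii), the subdiagram has type
$A_{p_1-1}\times\cdots\times A_{p_r-1}\times B_v$. Its longest element
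reverses each $I_j$ and negates $\ep_i$ for $i>k$, while $w_0'$ negates
$\ep_i$ for $i>u$. So $w_0'\dot w_0^b$ is the involution that sends
$\ep_i$ to $-\ep_{\rho(i)}$ for $u<i\le k$ and fixes the other $\ep_i$.
Following it by $b$ gives \eqref{block}. The inequalities for $b$ hold
because $0\le t_1<\cdots<t_r$. \qed

\section{Types \texorpdfstring{$C$--$D$}{C-D}}

\subsection{The parities}
Let $\tR'$ be $\tC_n$ $(n\ge3)$ or $\tD_n$ $(n\ge4)$, and let $\tW'$ be
its Weyl group. Put $E=\{0\}$ for $\tC_n$ and $E=\{0,n\}$ for $\tD_n$.
The simple roots of $\tR'$ are obtained from those of $\tB_n$ by
replacing $\al_e$ with $\al_e'$ for $e\in E$, where
\begin{equation}\label{fork}
\al_0'=s_0(\al_1)=\al_1+2\al_0,\qquad
\al_n'=s_n(\al_{n-1})=\al_{n-1}+2\al_n.
\end{equation}
For $\tC_n$ the root $\al_n$ is also doubled. This affects no signs and
will be ignored. The new simple reflections are $s_0'=s_0s_1s_0$ and,
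for $\tD_n$, $s_n'=s_ns_{n-1}s_n$.

The group $\tW$ preserves $\tR'$. For $e\in E$, the reflection $s_e$
interchanges the two simple roots of $\tR'$ indicated in \eqref{fork}
and fixes the others. So the abelian group
$\Om=\langle s_e\mid e\in E\rangle$, of order $2$ or $4$, acts on
$\tR'$ by diagram automorphisms. Multiplications by its elements are
the parity corrections of \cite{CS2}.

In the notation of \eqref{group}, define homomorphisms $\tW\to\Z/2\Z$
by
\[
\chi_0(w)=\sum_im_i,\qquad
\chi_n(w)=\sum_im_i+(\text{the number of minus signs}).
\]
Then $\chi_e(s_i)=1$ if and only if $i=e$. Thus $\chi_0$ and $\chi_n$
count, modulo $2$, the letters $s_0$ and $s_n$ in any word for $w$,
that is, the top and the bottom reflections.

\subsection{The classification theorem}
Condition \eqref{star} with respect to $\tR'$ makes sense for every
element of $\tW$; we denote it by $(*')$. A minimal NGT of type $\tB_n$
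will be called \emph{stable} if it satisfies $(*')$. For a $B$-positive
$w$ we write $w^*=\imath_B(w)$.

\begin{theorem}\label{TYPECD}
(i) One has $\tW=\Om\ltimes\tW'$, and $\tW'$ is the common kernel of
the $\chi_e$, $e\in E$. For $\tC_n$, the group $\tW$ is the extended
affine Weyl group and $\Om$ is its subgroup of elements of length zero.

(ii) Let $w$ be $B$-positive. For $\tC_n$, the element $w$ is always
stable, and $w^*$ is stable if and only if $v\ge2$. For $\tD_n$, each
of $w,w^*$ is stable if and only if $v\ge2$.

(iii) The minimal NGT for $\tR'$ are exactly the elements of
$\tW'\cap\Om g\Om$, where $g$ runs over the stable minimal NGT of type
$\tB_n$.
\end{theorem}

\begin{proof}
(i) The group $\Om$ normalizes $\tW'$, and $\Om\tW'$ contains every
$s_i$. Hence $\tW=\Om\tW'$. The homomorphism $(\chi_e)_{e\in E}$
vanishes on the generators of $\tW'$ and is injective on $\Om$, which
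gives the first sentence. The second follows because the weight lattice
of $C_n$ is $\bigoplus\Z\ep_i$.

(ii) A minimal NGT $g$ of type $\tB_n$ is an involution, and its only
descent is a simple root of $\tR'$ too. So $g$ is stable if and only if
$g(\al_e')>0$ for all $e\in E$. The descent of $w$ is $\al_k$, where
$k=n-v\ge2$. By \eqref{fork}, $w(\al_0')>0$ always, and $w(\al_n')>0$
if $v\ge2$. If $v=1$, then
\[
w(\al_n')=w(\ep_{n-1}+\ep_n)=\ep_n-\ep_{\rho(n-1)}-t_r\de<0.
\]
For $w^*$ the roles of $\al_0'$ and $\al_n'$ are interchanged.

(iii) Since $\Om$ acts by diagram automorphisms, $(*')$ holds either
for all elements of a double coset $\Om g\Om$ or for none. In view of
Lemma \ref{CRIT}, it suffices to show that a double coset satisfying
$(*')$ contains a minimal NGT of type $\tB_n$.

Take $g$ in it of the least length in $\tW$. Then $g(\al_e)>0$ and
$g^{-1}(\al_e)>0$ for $e\in E$. If $\al_0'$ were a descent of $g$ in
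$\tR'$, then $\al_1=\al_0'-2\al_0$ would be a second one, contrary to
$(*')$. The same argument applies to $\al_n'$ when $n\in E$, and to
$g^{-1}$. So $g$ and $g^{-1}$ have no descents among the roots
$\al_e,\al_e'$ $(e\in E)$. The other simple roots are common to $\tB_n$
and $\tR'$. Therefore $g$ satisfies \eqref{star} for $\tB_n$.
\end{proof}

\subsection{The explicit list}
For a $B$-positive element $w$, set
\[
a=\sum_jp_jt_j,\qquad c=\sum_jp_j(t_j+1).
\]
These are its total numbers of top and bottom reflections.

\begin{theorem}\label{LIST}
Let $w$ run over the $B$-positive elements.

(i) The minimal NGT for $\tC_n$ $(n\ge3)$ are exactly
\[
ws_0^{a},\quad s_0ws_0^{a+1}\quad(v\ge1),\qquad\quad
w^*s_0^{c}\quad(v\ge2).
\]
The first two are conjugate by $s_0$, and are inverse to each other for
odd $a$. The third is an involution commuting with $s_0$.

(ii) The minimal NGT for $\tD_n$ $(n\ge4)$ are exactly
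\[
ws_0^{a}s_n^{c},\quad s_0ws_0^{a+1}s_n^{c},\quad
w^*s_0^{c}s_n^{a},\quad s_nw^*s_0^{c}s_n^{a+1}\qquad(v\ge2).
\]
The first two commute with $s_n$. The last two are inverse to each
other for odd $a$.
\end{theorem}

\begin{proof}
By \eqref{block}, the parities $(\chi_0,\chi_n)$ of $w$ are $(a,c)$;
hence those of $w^*$ are $(c,a)$. Since $w$ fixes $\al_n=\ep_n$, it
commutes with $s_n$; hence $w^*$ commutes with $s_0$. So the displayed
elements are all the elements of $\Om w\Om$ and $\Om w^*\Om$ on which
the $\chi_e$, $e\in E$, vanish, and Theorem \ref{TYPECD} gives the
lists. The other assertions follow from these commutation relations and
$w^2=\mathrm{id}$.
\end{proof}

\rmk This statement differs from \cite[Theorem 4.2]{CS2} in two
details.

First, for even $a$ the fourth element in (ii) is not listed there. It
is the image of the third under a diagram automorphism, and it is
needed. For example, let $n=4$ and $w=s_{\ep_1+\ep_2}$. The four
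elements are then the reflections in
\[
\ep_1+\ep_2,\quad \de-\ep_1+\ep_2,\quad \de-\ep_3-\ep_4,\quad
\de-\ep_3+\ep_4,
\]
the maximal roots of the four subdiagrams $D_4$ of $\tD_4$.

Second, it is remarked there that for odd $a$ the element $s_0w$ also
belongs to the first family in (i). This is true for $u>0$, when $w$
commutes with $s_0$, but not for $u=0$. Indeed, for $g$ in the first
family, $g^{-1}(\al_0)$ is positive or equals $-\al_0$. For $u=0$, the
root $(s_0w)^{-1}(\al_0)=-w(\al_0)$ is neither. So both families must
be kept.

\end{document}
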